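\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\xct}{Exact}
\DeclareMathOperator{\Av}{Avoid}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dmn}{\mathfrak F}
\newcommand{\cst}{\mathfrak c}
\newcommand{\uA}{\overline A}
\newcommand{\lA}{\underline A}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Exact approximation up to Ford's constant]{Exact approximation by complex rational numbers up to Ford's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

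\begin{abstract}
Let $\psi$ be non-increasing, and let $\xct(\psi)$ consist of the complex numbers whose order of approximation by Gaussian rationals is exactly $\psi$. He and Xiong found the dimensions of this set when $x^2\psi(x)\to0$. We prove that, whenever $\tau=\limsup x^2\psi(x)\le1/\sqrt3$, their formula for the Hausdorff dimension holds if and only if $\int_1^Xx^3\psi(x)^2\,dx=o(\log X)$. The constant $1/\sqrt3$ is optimal. For $0<\tau<1/\sqrt3$ we determine the Hausdorff and packing codimensions up to constant factors, and asymptotically as $\tau\to0$. Assuming only $\liminf x^2\psi(x)=0$, we also show that the dimension of $\xct(\psi)$ is the smaller of the dimensions of the two sets whose intersection defines it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\psi\colon(0,\infty)\to(0,\infty)$ be non-increasing. A number has exact approximation order $\psi$ if $|x-p/q|<c\psi(|q|)$ has infinitely many solutions for $c=1$, but finitely many for every $c<1$. Jarn\'ik~\cite{Ja} constructed such real numbers when $\psi(x)=o(x^{-2})$. Under this hypothesis, Bugeaud~\cite{Bu1,Bu2} and Bugeaud and Moreira~\cite{BM} showed that they form a set of Hausdorff dimension $2/\lambda(\psi)$, where
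\[ \lambda(\psi)=\liminf_{x\to\infty}\frac{-\log\psi(x)}{\log x}. \]
The function $\psi(x)=cx^{-2}$ leads instead to the Lagrange spectrum; see Moreira~\cite{Mo}.

He and Xiong~\cite{HX} treated the complex case. Put $\dmn=\{x+iy\colon x,y\in[-1/2,1/2)\}$, write fractions in lowest terms, and let
\begin{gather*}
W(\psi)=\{z\in\dmn\colon|z-p/q|<\psi(|q|)\text{ for infinitely many }p/q\in\Q(i)\},\\
\xct(\psi)=W(\psi)\setminus\bigcup_{0<c<1}W(c\psi),\qquad
\Psi(x)=x^2\psi(x),\qquad \tau=\limsup_{x\to\infty}\Psi(x).
\end{gather*}

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{HX}}]\label{t:HX}
If $\tau=0$, then $\hdim\xct(\psi)=4/\lambda(\psi)$ and $\pdim\xct(\psi)=2$. If $\tau>0$ is sufficiently small, then $\hdim\xct(\psi)\ge2-\tau/(1-2\tau)$.
\end{thm}

Later work covers well-distributed systems in metric spaces~\cite{BGN}, vectors~\cite{BS}, Hausdorff measures~\cite{TTWW} and matrices~\cite{HLW}. These papers concern functions of smaller order than the one in Dirichlet's theorem, which here means $\tau=0$. For constant $\Psi$, Parkkonen and Paulin~\cite{PP} obtained Hall rays, and Weil~\cite{We} estimated the dimension of sets of complex numbers with a prescribed approximation constant. Sharp asymptotics for badly approximable real numbers and matrices are due to Hensley~\cite{He} and Simmons~\cite{Si}; the latter allows the analogue of $\Psi$ to be non-increasing. For a general $\psi$ with $\tau>0$, we know of no improvement of Theorem~\ref{t:HX}.

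\subsection{Results}

Throughout, $\psi$ is non-increasing, but $\Psi$ may oscillate. The irrational part of $\xct(\psi)$ is the intersection of $W(\psi)$ with
\[ \Av(\psi)=\Bigl\{z\in\dmn\setminus\Q(i)\colon\liminf_{|q|\to\infty}\frac{|z-p/q|}{\psi(|q|)}\ge1\Bigr\}. \]
If $\psi\to0$, then $\hdim W(\psi)=\min(4/\lambda(\psi),2)$ and $\pdim W(\psi)=2$; see \cite[Theorem~1.1]{HX}. Our first theorem replaces the limit in the hypothesis $\Psi\to0$ by a lower limit. It allows $\tau=\infty$.

\begin{thm}\label{t:min}
If $\liminf_{x\to\infty}x^2\psi(x)=0$, then
\[ \hdim\xct(\psi)=\min\{4/\lambda(\psi),\hdim\Av(\psi)\},\qquad
\pdim\xct(\psi)=\pdim\Av(\psi). \]
\end{thm}

For $\tau>0$, the size of $\xct(\psi)$ is governed by the logarithmic means of $\Psi^2$. Let
\[ J(X)=\int_1^Xx^3\psi(x)^2\,dx,\qquad
\uA=\limsup_{X\to\infty}\frac{J(X)}{\log X},\qquad
\lA=\liminf_{X\to\infty}\frac{J(X)}{\log X}. \]
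The relevant range of $\tau$ comes from Ford's theorem~\cite{Fo}: every $z\notin\Q(i)$ satisfies $|z-p/q|<1/(\sqrt3|q|^2)$ for infinitely many $p/q\in\Q(i)$.

\begin{thm}\label{t:codim}
Suppose that $0<\tau<1/\sqrt3$. Then
\[ c\uA\le2-\hdim\xct(\psi)\le C_\tau\uA,\qquad
c\lA\le2-\pdim\xct(\psi)\le C_\tau\lA, \]
where $c>0$ is absolute and $C_\tau$ depends only on $\tau$. If $\tau$ is sufficiently small, then
\begin{align*}
\hdim\xct(\psi)&=2-\Bigl(\frac3{2G}+O\bigl(\tau^2\log(1/\tau)\bigr)\Bigr)\uA,\\
\pdim\xct(\psi)&=2-\Bigl(\frac3{2G}+O\bigl(\tau^2\log(1/\tau)\bigr)\Bigr)\lA,
\end{align*}
where $G=\sum_{n\ge0}(-1)^n(2n+1)^{-2}$ and the implied constants are absolute.
\end{thm}

Since $\uA\le\tau^2$, the loss $\tau/(1-2\tau)$ in Theorem~\ref{t:HX} drops to at most $(3/(2G)+o(1))\tau^2$, and it may vanish. We can say precisely when it does.

\begin{thm}\label{t:iff}
Suppose that $\tau\le1/\sqrt3$. Then
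\[ \hdim\xct(\psi)=4/\lambda(\psi)\iff\uA=0,\qquad
\pdim\xct(\psi)=2\iff\lA=0. \]
For every finite $\tau>1/\sqrt3$ there is a non-increasing $\psi$ with $\limsup x^2\psi(x)=\tau$ and $\uA=0$ for which $\xct(\psi)$ is empty.
\end{thm}

When $\liminf\Psi>0$ we obtain the dimensions only within the errors stated in Theorem~\ref{t:codim}. We do not decide whether Theorem~\ref{t:min} extends to small positive lower limits.

We work directly with $\mathrm{SL}_2(\Z[i])$ and do not use Hurwitz continued fractions. Several ideas have earlier sources. Bugeaud and Moreira~\cite{BM} studied, on the real line and without the decay hypothesis, the coarser problem in which an arbitrary constant factor is allowed; Theorem~\ref{t:min} is in the same spirit. Adjusting a denominator by inserting words also goes back to~\cite{BM}. Reading off a codimension from the rate at which neighbourhoods of rationals remove Lebesgue measure is the approach of~\cite{Si}. Circles of badly approximable numbers appear in \cite{BG,Hi}.

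\subsection{Notation}
\begin{itemize}
\item A \emph{rational} is an element $r=p/q$ of $\Q(i)$. Its \emph{height} is $h(r)=|q|$, and $\theta(z,r)=h(r)^2|z-r|$.
\item $\Gamma=\mathrm{SL}_2(\Z[i])$ acts by M\"obius transformations. If $\gamma$ has lower row $(c,d)$, then $\sigma(\gamma,z)=|cz+d|$.
\item $B(z,\rho)$ is the open ball, and the empty set has dimension $0$.
\item Constants in $\ll$ and $O(\cdot)$ are absolute unless a subscript says otherwise.
\end{itemize}

\section{Rational approximation and M\"obius transformations}

\subsection{Basic formulae}

Distinct rationals satisfy
\begin{equation}\label{eq:sep}
|r-s|\ge1/(h(r)h(s)).
\end{equation}
In particular, if $\tau<\infty$, then $W(\psi)$ contains no rational and $\xct(\psi)\subset\Av(\psi)$. For $\gamma\in\Gamma$ we have, away from the pole,
\begin{equation}\label{eq:sigma}
h(\gamma r)=\sigma(\gamma,r)h(r),\qquad
|\gamma z-\gamma\tilde z|=\frac{|z-\tilde z|}{\sigma(\gamma,z)\sigma(\gamma,\tilde z)}.
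\end{equation}

A \emph{pair} $(z,r)$ consists of an irrational $z$ and a rational $r$. We attach to it
\[ h=h(r),\qquad D=D(z,r)=1/\theta(z,r),\qquad H=H(z,r)=hD, \]
so that $|z-r|=1/(hH)$. One may think of $D$ as a partial quotient and of $H$ as the next denominator. Primed letters refer to a pair $(z',r')$. By~\eqref{eq:sigma},
\[ H(\gamma z,\gamma r)=\sigma(\gamma,z)H(z,r). \]
Let $g\in\Gamma$ satisfy $g\infty=r$, and put $y=g^{-1}\infty$, $w=g^{-1}z$. Then $D=|w-y|$ and $H=\sigma(g,w)$. For rational $u\ne y$,
\begin{equation}\label{eq:chart}
h(gu)=h\,h(u)|u-y|,\quad |z-gu|=\frac{|u-w|}{hH|u-y|},\quad
\theta(z,gu)=\theta(w,u)\frac{|u-y|}D.
\end{equation}
We fix one such $g=g_r$ for each $r$, and write $y_r=g_r^{-1}\infty$.

For $X>2$, Minkowski's theorem gives a rational $r$ with $h\le X$ and $|z-r|\le2/(hX)$. We call it a \emph{Dirichlet rational of $z$ at $X$}. It satisfies $H\ge X/2$ and $D\ge1/2$.

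\subsection{Distance to rationals of bounded height}

For $X\ge1$ let
\[ d_z(X)=\min\{|z-s|\colon h(s)\le X\}. \]
This is non-increasing in $X$ and $1$-Lipschitz in $z$. As $\psi$ is monotone, a point $z\in\dmn$ lies in $\Av(\psi)$ if and only if $\liminf d_z(X)/\psi(X)\ge1$. Such a point lies in $\xct(\psi)$ if also $d_z(X)<\psi(X)$ for arbitrarily large $X$. For any pair, \eqref{eq:sep} gives
\begin{equation}\label{eq:past}
d_r(X)\ge\frac1{hX}\quad\text{and}\quad
\Bigl|\frac{d_z(X)}{d_r(X)}-1\Bigr|\le\frac XH\qquad(1\le X<h).
\end{equation}
The next lemma controls larger $X$.

\begin{lem}\label{l:comp}
Let $(z,r)$ and $(z',r')=(\gamma z,\gamma r)$ be pairs, with $\gamma\in\Gamma$. Let $0<\xi\le1/10$, $t\ge\max\{1,(1+\xi)H/H'\}$ and $X\ge1$.
\begin{enumerate}[\upshape(a)]
\item We have
\[ d_{z'}(X)\ge\min\Bigl\{(1-\xi)\Bigl(\frac H{H'}\Bigr)^2d_z(tX),\ \frac{\xi\min(D,D')}{20H'^2}\Bigr\}. \]
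\item If $D\ge200\xi^{-2}$, $D'\le2D$ and $X\ge h$, then
\[ d_{z'}(X)\ge(1-\xi)\min\Bigl\{\Bigl(\frac H{H'}\Bigr)^2,\frac{hH}{h'H'}\Bigr\}d_z(tX). \]
\end{enumerate}
\end{lem}

\begin{proof}
Apply~\eqref{eq:chart} to $g=g_r$ and to $g'=\gamma g$. The two pairs then have the same $w$. Put $\kappa=\xi/10$, and let $s=g'u$ have height at most $X$. If $u=\infty$, then $|z'-s|=1/(h'H')=D'/H'^2$, which suffices for both parts. Let $u$ be finite.

Suppose that $|u-w|<\kappa\min(D,D')$. Then $|u-y|/D$ and $|u-y'|/D'$ lie in $[1-\kappa,1+\kappa]$. Hence $h(gu)\le tX$ and $|z'-s|\ge(1-\xi)(H/H')^2|z-gu|$, as required.

Suppose that $|u-w|\ge\kappa\min(D,D')$. Since $|u-y'|\le D'+|u-w|$, we get $|z'-s|\ge\kappa\min(D,D')/((1+\kappa)H'^2)$. This proves (a).

For (b), we may assume further that $|u-w|<|u-y'|$, since otherwise $|z'-s|\ge|z'-r'|$. Let $\tilde u$ be the image of $u$ under the complex affine map fixing $w$ and taking $y'$ to $y$. Let $v$ be a Gaussian integer nearest to $\tilde u$. We have $|\tilde u-y|>|\tilde u-w|\ge\kappa D/2\ge1/\kappa$. So replacing $\tilde u$ by $v$ changes these two distances by factors in $[1-\kappa,1+\kappa]$. Therefore
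\[ h(gv)\le(1+\kappa)\frac H{H'}h(s)\le tX,\qquad
|z-gv|\le\frac{1+\kappa}{1-\kappa}\cdot\frac{h'H'}{hH}|z'-s|.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{t:min}}

If $\tau=0$, the theorem follows from Theorem~\ref{t:HX} and the inclusion $\xct(\psi)\subset\Av(\psi)$. So in this section $\liminf\Psi=0<\tau\le\infty$. Then $\psi\to0$ and $\lambda(\psi)\le2$. We must show that the dimensions of $\xct(\psi)$ are at least those of $\Av(\psi)$.

\subsection{Sketch of the proof}

We have no description of $\Av(\psi)$, so we modify its points individually. First we arrange that a point has two very large partial quotients, far apart, and that the first gives an approximation within a bounded factor of $\psi$. We then increase the first in small steps and decrease the second to compensate. The denominators in between slide upwards, and $d_z/\psi$ cannot drop abruptly. We stop when it first falls slightly below $1$. Repeating this at sparse scales gives a point of $\xct(\psi)$. The modifications lose so little information that they do not lower either dimension.

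\subsection{Moves and their cost}

Fix an index set $\mathcal A$. All points, rationals and matrices below may depend on an index in $\mathcal A$, which we suppress. Tildes refer to a second index.

\begin{defn}
A \emph{family} is a bounded map $z\colon\mathcal A\to\C$ with $\inf_{\mathcal A}d_z(X)>0$ for every $X$. A \emph{move} replaces $z$ by the family $z'=\gamma z$, where $\gamma\colon\mathcal A\to\Gamma$ takes finitely many values. Its \emph{dilation} is $\sigma=\sigma(\gamma,z)$. It has \emph{cost at most $C$} if, for every ball $U$ of radius $\rho\le1/3$, the set $\{z\colon z'\in U\}$ can be covered by $C(\log(1/\rho))^C$ balls of radius $\rho$.
\end{defn}

Dilations multiply under composition. A composition of boundedly many moves of bounded cost has bounded cost.

\begin{lem}\label{l:cost}
Suppose that each index has a rational $r$ with $\theta(z,r),\theta(z',r)\le2$. Suppose that $\mathcal A$ can be coloured with $C$ colours so that $|z'-\tilde z'|\ge|z-\tilde z|/C$ whenever two indices have the same colour, the same $r$ and the same $\lfloor\log_2D(z,r)\rfloor$. Then the cost of $z\mapsto z'$ is bounded in terms of $C$.
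\end{lem}

\begin{proof}
Consider the indices with $z'\in U$. If $h(r)>\rho^{-1/2}$, then $|z-z'|\le4\rho$. Otherwise $2^i\le h(r)<2^{i+1}$ for one of $O(\log(1/\rho))$ values of $i$, and $r$ is within $3\cdot4^{-i}$ of the centre of $U$. By~\eqref{eq:sep}, each $i$ leaves $O(1)$ choices of $r$. Fix $r$. The points with $D>1/\rho$ lie in $B(r,\rho)$. The others fall into $O(C\log(1/\rho))$ classes of diameter at most $2C\rho$.
\end{proof}

We shall use the following remark on rounding. Fix $0<t\le2$ and $v\in\C$, and let $w'$ be a point of $w+\Z[i]$ nearest to $tw+v$. Colour $w$ by the class of $w'-w$ modulo an integer $M\ge2+4/t$. Then points of the same colour satisfy
\begin{equation}\label{eq:round}
|w'-\tilde w'|\ge t|w-\tilde w|/2.
\end{equation}
This is clear if $w'-w=\tilde w'-\tilde w$. Otherwise $|w-\tilde w|\ge M-2\ge4/t$, and we use $|w'-\tilde w'|\ge t|w-\tilde w|-2$.

Let $(z,r)$ be a pair with $D\ge10$, let $w=g_r^{-1}z$, and let $t\in[1/2,3/2]$. To \emph{stretch $z$ at $r$ by $t$} is to replace it by $z'=g_rw'$, where $w'\in w+\Z[i]$ is nearest to $y_r+t(w-y_r)$. The pair $(z',r)$ is a $\Gamma$-image of $(z,r)$. By construction and~\eqref{eq:past},
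\begin{equation}\label{eq:stretch}
|H'/H-t|\le1/D,\qquad d_{z'}(X)\ge(1-4/D)d_z(X)\quad(X<h).
\end{equation}
If $r$ takes finitely many values, stretching a family is a move. By \eqref{eq:sigma}, \eqref{eq:round} and Lemma~\ref{l:cost}, its cost is bounded in terms of the number of values of $t$.

\subsection{Exact approximation}

Let $\xi\le10^{-3}$ be the reciprocal of an integer. In the next two lemmas it is essential that $C$ does not depend on the family or on $\Delta$.

\begin{lem}\label{l:norm}
Given $D_0\ge1$, there is $C=C(\psi,\xi,D_0)$ with the following property. For every family $z$, every $\nu\colon\mathcal A\to\xi\Z\cap[1/2,1]$ and every $\Delta>0$, there are a move $z\mapsto z'$ of cost at most $C$ and rationals $r'$, taking finitely many values, such that
\begin{enumerate}[\upshape(a)]
\item $|z'-z|\le\Delta$ and $h(r')\ge1/\Delta$;
\item $(1+\xi)\nu\le\sigma\le(1+5\xi)\nu$;
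\item $D(z',r')\ge D_0$ and $|z'-r'|\le C\psi(h(r'))$;
\item $d_{z'}(X)\ge\min\{(1-12\xi)d_z(X/\nu),\psi(X)\}$ for all $X\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L=10^4(D_0+\xi^{-2})$, $\delta=\min(L^{-10},\tau L^{-7})$ and $\Sigma=64L^3/\delta$. There are arbitrarily large $Z$ with
\begin{equation}\label{eq:Z}
\Psi(Z/L^3)\le\delta<\Psi(Z).
\end{equation}
Otherwise, since $\liminf\Psi=0$, we would have $\Psi\le\delta$ along a geometric progression of ratio $L^3$, and so $\tau\le L^6\delta$.

Let $r_0$ and $r_1$ be Dirichlet rationals of $z$ at $Z/L$ and at $Z$. Their heights tend to infinity with $Z$, uniformly over the family. In each case below, both $z$ and $z'$ are within $2h(r_i)^{-2}$ of one $r_i$, and $h(r')\ge h(r_i)$. Thus (a) holds for large $Z$. For fixed $Z$, all the rationals, heights and values of $D$ used are bounded, so finitely many matrices occur. The three cases can be treated as separate colours. We always apply Lemma~\ref{l:comp} with $t=1/\nu$, as (b) permits.

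In Cases 1 and 2, one of $r_0,r_1$ has $D\ge2L$. Call it $r$, and put $w=g_r^{-1}z$, $y=y_r$. We have $h\le Z$ and $H\ge Z/(2L)$.

\smallskip\noindent\emph{Case 1: $|z-r|\le L\Sigma\psi(h)$.}
Take $r'=r$ and stretch by $(1+3\xi)\nu$. Everything follows from~\eqref{eq:stretch} and Lemma~\ref{l:comp}(b).

\smallskip\noindent\emph{Case 2: $|z-r|>L\Sigma\psi(h)$.}
We split the large partial quotient into two, which record the coarse and the fine position of $w$. Put
\[ H_0=2^{\lfloor\log_2D\rfloor}h,\qquad S(x)=1/(xH_0\psi(x)). \]
The function $xS(x)$ is non-decreasing, and $S(h)>L\Sigma$. The number $x_1=\min(Z,H_0/L)$ is at least $h$ and at least $Z/(4L^2)$. At the largest point of the form $4^kh\le x_1$ we have $S\le4/(x_1H_0\psi(Z))\le\Sigma$, by~\eqref{eq:Z}. Let $x$ be the least number $4^kh$, $k\ge0$, with $S(x)\le\Sigma$. Then
\begin{equation}\label{eq:S}
Lh\le x\le H_0/L,\qquad S\ge\Sigma/4\text{ on }[h,x],\qquad S\le4\Sigma\text{ on }[x/4,x].
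\end{equation}

Put $P=3H_0/x$. Let $b\in\Z[i]$ be nearest to $y+(w-y)/P$, and let $e=w-y-P(b-y)$, so that $|e|\le P$. Define $r'=g_rb$ and $z'=g_{r'}w'$, where $w'\in w+\Z[i]$ is nearest to
\[ y_{r'}+(1+3\xi)\nu P+\xi e/4. \]
Then $(z',r')$ is a $\Gamma$-image of $(z,r)$, and
\[ |h'P/H-1|\le3/L,\qquad|D'/P-(1+3\xi)\nu|\le\xi/4+1/P. \]
This gives (b), as well as
\[ x/4\le h'\le x,\qquad L\le D'\le D,\qquad H_0/2\le H'\le4H_0. \]
By~\eqref{eq:S}, $|z'-r'|\le8\Sigma\psi(h')$, which gives (c).

We have $|z'-r|\le1/(hh')+1/(h'H')\le2/(hh')$, so $D(z',r)\ge L/8$. Hence \eqref{eq:past}, applied at $r$, proves (d) for $X<h$. For $h\le X<h'$, apply it at $r'$ to get
\[ d_{z'}(X)\ge1/(2Xh')\ge S(X)\psi(X)/2\ge\psi(X). \]
For $X\ge h'$ use Lemma~\ref{l:comp}(a). Its second term is $\xi/(20h'H')\ge\xi S(h')\psi(h')/80\ge\psi(X)$.

To bound the cost, take two indices with the same $r$, $\nu$ and $H_0$. They have the same $x$ and $P$. If $b\ne\tilde b$, then $|r'-\tilde r'|\ge|b-\tilde b|/x^2$, while $|z'-r'|$ and $|\tilde z'-\tilde r'|$ are at most $1/(4x^2)$. Thus
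\[ |z'-\tilde z'|\ge\frac{|b-\tilde b|}{2x^2}\ge\frac{3P|b-\tilde b|}{H_0^2}\ge\frac{|w-\tilde w|}{H\tilde H}=|z-\tilde z|. \]
If $b=\tilde b$, use (b) and the colouring in~\eqref{eq:round} with $t=\xi/4$. Lemma~\ref{l:cost} now applies.

\smallskip\noindent\emph{Case 3: $D(z,r_0)<2L$ and $D(z,r_1)<2L$.}
Let $h,D,H$ refer to $(z,r_1)$, put $w=g_{r_1}^{-1}z$, and take $r'=r_0$. Then
\[ Z/(4L^2)\le h'\le Z/L,\qquad Z/2\le H\le2LZ. \]
Let $z'=g_{r_0}w'$, with $w'\in w+\Z[i]$ nearest to $y_{r_0}+(1+3\xi)\nu H/h'$. Then (b) holds, $D'\ge D_0$, and $Z/4\le H'\le3LZ$. By~\eqref{eq:Z},
\[ |z'-r'|\le16L^2Z^{-2}\le16L^2\delta^{-1}\psi(h'), \]
which gives (c). For $X<Z/L^3$, (d) follows from~\eqref{eq:past} at $r_0$. For $X\ge Z/L^3$ it follows from Lemma~\ref{l:comp}(a), whose second term is at least $\xi/(360L^2Z^2)\ge\delta L^6Z^{-2}\ge\psi(X)$.

Given $r_0$, there are $O_L(1)$ choices of $r_1$ by~\eqref{eq:sep}, and then $O_L(1)$ choices of $w'-w$. Colour the indices by these choices. They determine the matrix, so \eqref{eq:sigma} and Lemma~\ref{l:cost} bound the cost.
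\end{proof}

\begin{lem}\label{l:slide}
There is $C=C(\psi,\xi)$ with the following property. For $z,\nu,\Delta$ as in Lemma~\ref{l:norm} and $Y\ge1$, there are a move $z\mapsto z'$ of cost at most $C$ and a number $Y'>Y$ such that, for every index,
\begin{enumerate}[\upshape(a)]
\item $|z'-z|\le\Delta$ and $(1+\xi)\nu\le\sigma\le(1+6\xi)\nu$;
\item $d_{z'}(X)\ge(1-20\xi)\min\{d_z(X/\nu),\psi(X)\}$ for all $X\ge Y$;
\item $d_{z'}(X)<(1-\xi)\psi(X)$ for some $X\in[Y,Y']$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:norm} with $D_0=10^3\xi^{-2}$ and with $\min(\Delta/3,1/Y)$ in place of $\Delta$. Call the resulting family, rational and constant $\hat z$, $r$ and $C_1\ge1$. Choose $N$ with $(1+\xi)^N\ge4C_1$, and put $\eta=\xi/(100N)$.

Apply Lemma~\ref{l:norm} again, to $\hat z$, with $\eta$ in place of $\xi$, with $\nu=1$ and $D_0=2^N10^3\eta^{-2}$, and with a very small $\Delta_2$. Call the result $(z_0,r_0)$. Then
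\begin{equation}\label{eq:z0}
d_{z_0}(X)\ge(1-13\xi)\min\{d_z(X/\nu),\psi(X)\}.
\end{equation}
As $|\hat z-r|$ is bounded below, for small $\Delta_2$ we also have $D(z_0,r)\ge500\xi^{-2}$ and $|z_0-r|\le2C_1\psi(h(r))$.

For $0\le j<N$, stretch $z_j$ at $r$ by $1+2\xi$ to get $z_j^+=\gamma_jz_j$, and put $r_{j+1}=\gamma_jr_j$. Then stretch $z_j^+$ at $r_{j+1}$ to get $z_{j+1}$, choosing the factor in $\eta\Z$ so that
\begin{equation}\label{eq:Hj}
1+\eta\le H(z_{j+1},r_{j+1})/H(z_j,r_j)\le1+4\eta.
\end{equation}
We claim that for small $\Delta_2$ this is possible, and that
\begin{equation}\label{eq:hj}
\frac{D(z_{j+1},r)}{D(z_j,r)},\ \frac{h(r_{j+1})}{h(r_j)}\in[1+\xi,1+3\xi],\qquad
D(z_j,r_j)\ge2^{N-j}10^3\eta^{-2}.
\end{equation}
Argue by induction, letting $\Delta_2\to0$. Since $D(z_j,r)$ stays bounded, $\gamma_j$ lies in a finite set independent of $\Delta_2$. Also $|z_j-r_j|\le h(r_0)^{-2}\to0$. So $\sigma(\gamma_j,r_j)-\sigma(\gamma_j,z_j)\to0$ uniformly. With~\eqref{eq:stretch}, this gives the ratio of heights and shows that $D(z_j^+,r_{j+1})/D(z_j,r_j)\to1$. Hence \eqref{eq:Hj} can be arranged, and it implies $D(z_{j+1},r_{j+1})/D(z_j,r_j)\in[1/2,1]$. Finally $|z_{j+1}-z_j^+|\to0$ uniformly, which gives the first ratio. This proves the claim.

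The key property of the sequence is
\begin{equation}\label{eq:cont}
d_{z_{j+1}}(X)\ge(1-8\xi)d_{z_j}(X)\qquad(X\ge1).
\end{equation}
Indeed, \eqref{eq:stretch} and Lemma~\ref{l:comp}(b) with $t=1$ give $d_{z_j^+}\ge(1-7\xi)d_{z_j}$ everywhere. So \eqref{eq:stretch} at $r_{j+1}$ proves~\eqref{eq:cont} for $X<h(r_{j+1})$. For $X\ge h(r_{j+1})$, apply Lemma~\ref{l:comp}(b) to $(z_j,r_j)$ and $(z_{j+1},r_{j+1})$, with $\eta$ in place of $\xi$ and $t=1$.

Choose $Y'>Y$ such that $Y'\ge h(r)$ and $\psi(Y')\le\eta/(20H(z_j,r_j)^2)$ for all $j\le N$ and all indices. By~\eqref{eq:hj}, $|z_N-r|\le\psi(h(r))/2$, so $z_N$ satisfies (c). For each index, let $z'$ be the first $z_j$ that satisfies (c).

If $j=0$, then (b) follows from~\eqref{eq:z0}. Let $j\ge1$. On $[Y,Y']$, minimality and~\eqref{eq:cont} give $d_{z_j}\ge(1-9\xi)\psi$. For $X>Y'$, apply Lemma~\ref{l:comp}(a) to $(z_0,r_0)$ and $(z_j,r_j)$, again with $\eta$ and $t=1$. Since $(1+4\eta)^N\le1+\xi/20$, it gives $d_{z_j}(X)\ge\min\{(1-\xi)d_{z_0}(X),\psi(X)\}$. This proves (b).

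The bound for $\sigma$ follows by multiplying dilations and using~\eqref{eq:Hj}. Both $z'$ and $\hat z$ are within $h(r)^{-2}\le\Delta/3$ of $r$, so $|z'-z|\le\Delta$. Each of the $N+1$ families $z_j$ arises from at most $2N+2$ moves of bounded cost, and this bounds the cost of $z\mapsto z'$.
\end{proof}

\subsection{Lower bound for dimensions}

\begin{proof}[Proof of Theorem~\ref{t:min}]
The set $\Av(\psi)$ is a countable union of sets
\[ \mathcal A=\{z\in\Av(\psi)\colon d_z(X)\ge\psi(X)/2\text{ for all }X\ge X_0\}. \]
Fix one, and regard its inclusion in $\C$ as a family $z_0=z$. Put $\xi_k=1/(1000k)$. We obtain $z_k$ from $z_{k-1}$ by Lemma~\ref{l:slide}, with parameters $\xi_k,\nu_k,Y_k,\Delta_k$ chosen in this order. Let $\sigma_k$ be the dilation of $z\mapsto z_k$.

Take $\nu_1=1$. For $k\ge2$, let $\nu_k$ be the least multiple of $\xi_k$ with $\nu_k\sigma_{k-1}\ge1+\xi_k$. By induction, $\nu_k\in[1/2,1]$ and $1+\xi_k\le\sigma_k\le1+10\xi_k$.

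Write $z_{k-1}=\gamma z$, and let $\gamma u$ be a rational realizing $d_{z_{k-1}}(X/\nu_k)$. Since $\gamma$ takes finitely many values, $\sigma(\gamma,u)/\sigma_{k-1}\to1$ uniformly as $X\to\infty$. So \eqref{eq:sigma} gives $h(u)\le X$ for large $X$, and we can choose $Y_k\ge k$ such that
\begin{equation}\label{eq:transport}
d_{z_{k-1}}(X/\nu_k)\ge(1-\xi_k)\sigma_{k-1}^{-2}d_z(X)\qquad(X\ge Y_k).
\end{equation}
We also take $Y_k$ larger than the number $Y'$ from the preceding step.

A bound for the cost of $z\mapsto z_k$ is known before $\Delta_k$ is chosen. So we can take $\Delta_k\le\min(\Delta_{k-1}/2,\xi_k\psi(Y_k)/4)$ so small that the following holds: if $\rho\le\Delta_k$ and $U$ is a ball of radius $3\rho$, then $\{z\colon z_k\in U\}$ is covered by $\rho^{-1/k}$ balls of radius $3\rho$.

Let $f(z)=\lim z_k$. As $|f(z)-z_k|\le2\Delta_{k+1}$, we have $|d_{f(z)}-d_{z_k}|\le\xi_k\psi/2$ on $[Y_k,Y_{k+1}]$. Lemma~\ref{l:slide}(b) and~\eqref{eq:transport} give $\liminf d_{f(z)}/\psi\ge1$. Lemma~\ref{l:slide}(c) gives $d_{f(z)}<\psi$ at some point of each of these intervals. Hence $f(\mathcal A)\subset\xct(\psi)+\Z[i]$.

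For $\Delta_{k+1}\le\rho\le\Delta_k$, the preimage under $f$ of a ball of radius $\rho$ is covered by $\rho^{-1/k}$ balls of radius $3\rho$. Pulling back covers, we see that taking preimages under $f$ increases neither Hausdorff dimension nor upper box dimension, and hence does not increase packing dimension. So both dimensions of $\mathcal A$ are at most those of $\xct(\psi)$.
\end{proof}

\section{Proof of Theorem~\ref{t:codim}}

\subsection{Sketch of the proof}

We remove the balls $B(r,\psi(h(r)))$ from a square in order of height. While $\Psi$ is small, the remaining area decays like $\exp(-3J/G)$. This gives the upper bounds for the dimensions. For the lower bounds we build a Cantor set out of squares. Where $\Psi$ is small we keep a fixed proportion of the remaining area. Where it is large we follow a single $\Gamma$-image of Ford's extremal number $e^{\pi i/3}$. Exactness comes from Theorem~\ref{t:min} if $\liminf\Psi=0$, and from Lemma~\ref{l:exact} otherwise.

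\subsection{The remaining area}

Let $\cst$ and $\tau_1$ be absolute constants, chosen in the next proof, with $2\tau_1\le\cst\le10^{-2}$. A \emph{square of height $X$} is a closed square of side $\cst X^{-2}$. Its \emph{subsquares} of height $2^nX$ are the $16^n$ squares of its regular subdivision. A square $U$ of height $X$ is \emph{thick} if
\[ \dist(r,U)\ge\tau_1/(h(r)X)\qquad\text{whenever }h(r)<X. \]
Every square of height $1$ is thick.

Let $U$ have height $X\ge1$. Let $\varphi\ge0$ be non-increasing on $[X,\infty)$, with $\Phi(x)=x^2\varphi(x)\le\tau_1$. Put $X_n=2^nX$. We say that $r$ has \emph{level} $k$ if $X_k\le h(r)<X_{k+1}$, and call $B(r,\varphi(h(r)))$ its \emph{hole}. Let $S_n$ be $U$ minus the holes of levels $0,\dots,n-1$. Let $m_n$ be the area of $S_n$, and $M_n$ that of its $X_n^{-2}$-neighbourhood.

\begin{lem}\label{l:area}
For suitable $\cst$, $\tau_1$ and an absolute constant $n_0$, the following hold.
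\begin{enumerate}[\upshape(a)]
\item $M_n\ll m_n$, $m_{n+1}\ge m_n/2$ and $1-m_{n+1}/m_n\ll\Phi(X_n)^2$.
\item For $0<\eps\le1$, the $\eps X_n^{-2}$-neighbourhood of $\partial S_n$ has area $O(\eps m_n)$.
\item If $n\ge n_0$, at least $16^nm_n/(2m_0)$ subsquares of height $X_n$ lie in $S_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The constants $C,C'$ in this proof do not depend on $\cst$ or $\tau_1$. Rationals of height less than $X_{k+1}$ are at least $X_k^{-2}/4$ apart. Comparing areas, we get
\begin{equation}\label{eq:count}
\sharp\{r\text{ of level }k\colon\dist(r,S_i)\le X_k^{-2}/2\}\le21X_k^4M_i\qquad(i\le k).
\end{equation}
In particular $m_k-m_{k+1}\le21\pi\Phi(X_k)^2M_k$.

A point outside $S_n$ but within $X_n^{-2}$ of it lies either outside $U$, or in a hole and within $X_n^{-2}$ of the boundary of that hole. A hole of level $k$ contributes area at most $2\pi\tau_1X_k^{-2}X_n^{-2}$. By~\eqref{eq:count},
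\[ M_n\le m_n+8\cst^{-2}4^{-n}m_0+C\tau_1\sum_{k<n}4^{k-n}M_k. \]
Take $\tau_1$ small in terms of $\cst$. Induction on $n$ then shows that the last term is at most $m_n$, that
\[ M_n\le2m_n+8\cst^{-2}4^{-n}m_0\le10\cst^{-2}m_n, \]
and that $m_{n+1}\ge m_n/2$. This proves (a).

The boundary of $S_n$ is contained in $\partial U$ and those boundaries of holes that meet $S_n$. By~\eqref{eq:count}, the area in (b) is at most
\[ C\eps\Bigl(\cst^{-2}4^{-n}m_0+\sum_{k<n}4^{k-n}M_k\Bigr)\le C'\eps\bigl(1+(n+1)\cst^{-2}2^{-n}\bigr)m_n. \]
This proves (b). Choose $\cst\le1/(8C')$. For $\eps=2\cst$ and large $n$, the bound is at most $m_n/2$. Every subsquare that meets $S_n$ without lying in it is contained in this neighbourhood, and (c) follows.
\end{proof}

\begin{lem}\label{l:rate}
Let $t>0$ be sufficiently small. If $U$ is thick and $\Phi\le t$ on $[X,X_n)$, then
\[ \log\frac{m_0}{m_n}=\Bigl(\frac3G+O\bigl(t^2\log(1/t)\bigr)\Bigr)\int_X^{X_n}x^3\varphi(x)^2\,dx+O_t(1). \]
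\end{lem}

\begin{proof}
Choose $Q=2^j\in[t^{-8},2t^{-8})$. Let $2j\le k<n$, and put $S=S_{k-j}$, $m=m_{k-j}$. By Lemma~\ref{l:area}(a), $m_k=(1+O(jt^2))m$. Let $\zeta=\zeta_{\Q(i)}(2)=\pi^2G/6$. We claim that
\begin{equation}\label{eq:equi}
\sharp\{r\in S\colon h(r)<Y\}=\bigl(\pi/(8\zeta)+O(t^2)\bigr)Y^4m\qquad(X_k\le Y\le X_{k+1}).
\end{equation}

Tile the plane by squares $P=z_P+\rho\dmn$, where $\rho=QX_k^{-2}$. Each contains $O(\rho^2Y^4)$ rationals of height less than $Y$. By Lemma~\ref{l:area}(b), the tiles meeting $\partial S$ have total area $O(m/Q)$. The lattice
\[ \Lambda_P=\bigl\{\bigl((p-qz_P)/(\rho Y),\,q/Y\bigr)\colon p,q\in\Z[i]\bigr\}\subset\C^2 \]
has covolume $1/V$, where $V=\rho^2Y^4\asymp Q^2$. Its successive minima over $\Z[i]$ satisfy $\ell_1\ell_2\asymp1/Q$. Call $P$ \emph{good} if $\ell_1\ge Q^{-3/4}$; then $\ell_2\ll Q^{-1/4}$.

Each rational in $P$ of height less than $Y$ corresponds to four primitive vectors of $\Lambda_P$ in the region $\Omega=\{(u,v)\colon0<|v|<1,\ u/v\in\dmn\}$. This region has volume $\pi/2$ and piecewise Lipschitz boundary. For nonzero $d\in\Z[i]$, the usual lattice point estimates give
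\[ \sharp(d\Lambda_P\cap\Omega)=\begin{cases}
\frac\pi2V|d|^{-4}(1+O(|d|\ell_2)),&|d|\le1/\ell_2,\\
O((|d|\ell_1)^{-2}),&1/\ell_2<|d|\le2/\ell_1,\\
0,&|d|>2/\ell_1.
\end{cases} \]
By M\"obius inversion over the ideals of $\Z[i]$, a good tile contains
\[ \frac{\pi V}{8\zeta}+O\bigl(V\ell_2+\ell_1^{-2}\log Q\bigr)=\Bigl(\frac\pi{8\zeta}+O(Q^{-1/4})\Bigr)V \]
such rationals.

Now let $P$ meet $S$ and not be good. A shortest vector has $q\ne0$, because $X_k\ge Q^2$. It yields a rational $r$ with $h(r)\le2Q^{-3/4}X_k$ such that $P$ lies within $O(Q^{1/4}/(h(r)X_k))$ of $r$. Since $U$ is thick and $X_k\ge Q^2X$, we have $h(r)\ge X$. Let $i$ be the level of $r$. Then $2^{i-k}\le2Q^{-3/4}$, and the distance just mentioned is $O(Q^{1/4}2^{i-k}X_i^{-2})$, which is less than $X_i^{-2}/2$. By~\eqref{eq:count} and Lemma~\ref{l:area}(a), the number of such $r$ of level $i$ is
\[ \ll X_i^4M_{\min(i,k-j)}\ll X_i^42^{k-i}m. \]
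These tiles therefore have total area $\ll Q^{1/2}m\sum_i2^{i-k}\ll Q^{-1/4}m$. As $Q^{-1/4}\le t^2$, \eqref{eq:equi} follows.

The holes of level $k$ are disjoint. The hole of $r$ removes from $S_k$ the area $\pi\varphi(h(r))^2\mathbf 1_S(r)$, with two kinds of exception. First, it may meet $\partial S$. By Lemma~\ref{l:area}(b), this happens for $O(Q^{-2}X_k^4m)$ rationals. Second, it may lie in $S$ and meet the hole of some $s$ of level $i\in[k-j,k)$. For each $i$ there are $O(X_i^4m)$ such $s$. Since $X_k^{-2}/4\le|r-s|\le2tX_i^{-2}$, each $s$ accounts for $O(t^2X_k^4X_i^{-4})$ rationals $r$. So there are $O(jt^2X_k^4m)$ exceptions in all.

Partial summation in~\eqref{eq:equi}, with the monotone weight $\pi\varphi^2$, now gives
\[ 1-\frac{m_{k+1}}{m_k}=\frac{\pi^2}{2\zeta}\int_{X_k}^{X_{k+1}}x^3\varphi(x)^2\,dx+O\bigl(jt^2\Phi(X_k)^2\bigr). \]
Here $\pi^2/(2\zeta)=3/G$, and by monotonicity
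\begin{equation}\label{eq:Phi}
\Phi(X_k)^2\ll\int_{X_{k-1}}^{X_k}x^3\varphi(x)^2\,dx\qquad(k\ge1).
\end{equation}
Take logarithms and sum over $k$. The levels $k<2j$ contribute $O_t(1)$.
\end{proof}

\subsection{Upper bound for dimensions}

\begin{lem}\label{l:upper}
If $0<\tau\le1$, then $\hdim\Av(\psi)\le2-c\uA$ and $\pdim\Av(\psi)\le2-c\lA$, with an absolute $c>0$. For small $\tau$ one may take $c=3/(2G)-O(\tau^2\log(1/\tau))$.
\end{lem}

\begin{proof}
Fix a small $t$ and $\eps\in(0,1/2)$. Each point of $\Av(\psi)$ avoids all the holes of
\[ \varphi(x)=\min\{(1-\eps)\psi(x),\,tx^{-2},\,1/N\} \]
for some integer $N$. So $\Av(\psi)$ is covered by countably many sets $\bigcap_nS_n$, formed from squares of height $1$. Each $S_n$ is covered by $O(X_n^4M_n)=O(X_n^4m_n)$ balls of radius $X_n^{-2}$. By Lemma~\ref{l:rate}, the lower box dimension of $\bigcap_nS_n$ is at most
\[ 2-\bigl(3/(2G)-O(t^2\log(1/t))\bigr)\uA(\varphi), \]
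where $\uA(\varphi)$ is the mean formed with $\varphi$. The upper box dimension has the same bound with $\lA(\varphi)$. These dimensions dominate the Hausdorff and packing dimensions, respectively.

For the first assertion, let $t$ be an absolute constant and note that $\varphi\ge t\psi/2$ eventually. For the second, take $t=2\tau$ and let $\eps\to0$.
\end{proof}

\subsection{Auxiliary families of squares}

A \emph{block} is an interval $[X,X')$ whose endpoints are powers of $2$. In this subsection $U$ is a thick square of height $X$. A \emph{child} of $U$ is a thick subsquare of height $X'$.

\begin{lem}\label{l:free}
Suppose that $X'\ge2^{n_0}X$ and $\Psi\le\tau_1$ on $[X,X')$. Then $U$ has at least
\[ (X'/X)^4\exp\bigl(-\kappa(J(X')-J(X))-C\bigr) \]
children on which $\theta(\cdot,s)\ge\Psi(h(s))$ whenever $X\le h(s)<X'$. Here $\kappa$ and $C$ are absolute. If $\Psi\le t$ on the block and $t$ is small, one may take $\kappa=3/G+O(t^2\log(1/t))$ and $C=C(t)$.
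\end{lem}

\begin{proof}
Let $\varphi(x)=\max\{\psi(x),\tau_1/(xX')\}$ on the block and $\varphi=0$ beyond it. Write $X'=X_n$. Every subsquare of height $X'$ in $S_n$ is a child of the required kind. Moreover $\int_X^{X'}x^3\varphi^2\,dx\le J(X')-J(X)+1$. So the first assertion follows from Lemma~\ref{l:area} and~\eqref{eq:Phi}. For the second, Lemma~\ref{l:rate} applies to all but the last $O_t(1)$ levels.
\end{proof}

To pass through a block with a single child, we use the following observation. Suppose that $z\in U$ satisfies
\begin{equation}\label{eq:T}
\theta(z,s)\ge h(s)/(10X')\qquad(X\le h(s)<X').
\end{equation}
Let $U'$ be a subsquare of height $X'$ containing $z$. For $z'\in U'$ and these $s$,
\begin{equation}\label{eq:child}
|\theta(z',s)-\theta(z,s)|\le2\cst\Bigl(\frac{h(s)}{X'}\Bigr)^2\le\frac{h(s)}{2X'}\theta(z,s).
\end{equation}
It follows that $U'$ is thick, the rationals with $h(s)<X$ being covered by the thickness of $U$.

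We need two kinds of badly approximable number. Put $\alpha=e^{\pi i/3}$. Since $|p^2-pq+q^2|\ge1$ for Gaussian integers $(p,q)\ne(0,0)$,
\begin{equation}\label{eq:alpha}
\theta(\alpha,u)\ge1/|u-\bar\alpha|\ge1/(\sqrt3+|u-\alpha|).
\end{equation}
Also $|p|^2-3|q|^2$ is a nonzero integer, so $\theta(w,u)\ge1/(2\sqrt3+|u-w|)$ if $|w|=\sqrt3$. Let $\mathcal C$ be the union of the $\Z[i]$-translates of this circle; it is connected and unbounded. Thus $\theta(w,u)\ge1/5$ for all rationals $u$ and all $w\in\mathcal C\cup(\alpha+\Z[i])$.

In the notation of~\eqref{eq:chart}, if $w\in\alpha+\Z[i]$ and $D\ge1$, then
\begin{equation}\label{eq:tail}
\theta(z,s)\ge1/\sqrt3-2(H/h(s))^2\qquad\text{for all rationals }s.
\end{equation}
To see this, we may assume that $x=(H/h(s))^2\le1/2$ and $\theta(z,s)\le1$. Write $s=gu$. Then $|u-w|\le x|u-y|/D$, whence $|u-w|\le2x$. Now \eqref{eq:chart} and~\eqref{eq:alpha} give $\theta(z,s)\ge(1-2x)/(\sqrt3+2x)\ge1/\sqrt3-2x$.

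Put $K=3/\tau_1$ and $\tau_2=1/(10K)$.

\begin{lem}\label{l:start}
There is a rational $r$ with $X\le h(r)\le KX$ and the following property. If $w\in\mathcal C\cup(\alpha+\Z[i])$ and $|w-y_r|\ge K$, then $z=g_rw$ lies in $U$ and
\[ \theta(z,s)\ge\min\{1/10,\,h(s)/(2KX)\}\qquad(s\ne r). \]
\end{lem}

\begin{proof}
Let $r$ be a Dirichlet rational at $KX$ of the centre of $U$. Thickness forces $h\ge X$. So $z$ is within $3/(KX^2)$ of the centre, and lies in $U$.

If $h(s)\le H/2$, then \eqref{eq:sep} gives $|z-s|\ge1/(2h\,h(s))$, as required. Let $h(s)>H/2$ and $s=g_ru$. If $|u-y_r|\ge D/2$, then $\theta(z,s)\ge1/10$ by~\eqref{eq:chart}. Otherwise $|u-w|>|u-y_r|$, so $|z-s|\ge1/(hH)$ and $\theta(z,s)\ge D/4$.
\end{proof}

\begin{lem}\label{l:cross}
Let $0<\eps<1/5$, and let $R\ge2^{n_0}$ be a power of $2$, sufficiently large in terms of $\eps$. Suppose that $X'\ge R^2X$ and that $\Psi\le\tau_2$ on $[X,RX)\cup[X'/R,X')$. Then $U$ has a child on which
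\[ \theta(\cdot,s)\ge\min\{\Psi(h(s)),\,1/\sqrt3-\eps\}\qquad(X\le h(s)<X'). \]
\end{lem}

\begin{proof}
In Lemma~\ref{l:start} take $w\in\alpha+\Z[i]$ with $K\le D\le K+2$. Then $H\le K(K+2)X$. By that lemma and~\eqref{eq:tail},
\begin{equation}\label{eq:cross}
\theta(z,s)\ge5\tau_2\quad(h(s)\ge X),\qquad
\theta(z,s)\ge1/\sqrt3-\eps/2\quad(h(s)\ge RX).
\end{equation}
Take $R\ge\max(K,1/\eps)$. Then \eqref{eq:T} holds, and \eqref{eq:child} completes the proof.
\end{proof}

\subsection{Exact approximation}

Assume now that $0<\tau<1/\sqrt3$. Put $\eps_0=(1/\sqrt3-\tau)/3$, and take $R$ from Lemma~\ref{l:cross} for $\eps_0$. Replacing $\psi$ by its minimum with a small constant changes it only on a bounded interval. So we may assume that
\[ \Psi\le\min(2\tau,1/\sqrt3-2\eps_0)\ \text{everywhere},\qquad\Psi\le\tau_2\ \text{on }(0,R). \]

A power $X\ge1$ of $R^2$ is a \emph{cut point} if $\Psi\le\tau_2$ on $[X/R,RX)$. A block between consecutive cut points is \emph{free} if $X'=R^2X$, and \emph{crossing} otherwise. Lemma~\ref{l:free} applies to the free blocks and Lemma~\ref{l:cross} to the crossing blocks.

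Monotonicity gives $J(x)-J(x/2)\gg\Psi(x)^2$. Hence, for $b>0$ and $L\ge1$,
\begin{equation}\label{eq:rare}
\sharp\Bigl\{Z\le Y\text{ a power of }R^2\colon\sup_{[Z/L,LZ]}\Psi>b\Bigr\}\ll_{b,L}J(Y)+1.
\end{equation}

\begin{lem}\label{l:exact}
There is $c_\tau>0$ with the following property. Suppose that $\liminf\Psi>0$, and that either $2\tau\le\tau_2$ or $\lA\le c_\tau$. Let $0<\eps<10^{-2}$. Then there are cut points $X<X'$, with $X$ arbitrarily large and $X'/X\ll_{\psi,\eps}1$, such that every thick square of height $X$ has a child on which
\begin{enumerate}[\upshape(a)]
\item $\theta(\cdot,s)\ge(1-7\eps)\Psi(h(s))$ for all $s$ with $X\le h(s)<X'$;
\item $\theta(\cdot,s)<\Psi(h(s))$ for one such $s$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: there are arbitrarily long runs of free blocks.}
This includes the case $2\tau\le\tau_2$. Let $[X,X')$ be a run of free blocks with $X$ large, and take $r$ from Lemma~\ref{l:start}. Since $\mathcal C$ is connected, we can choose $w\in\mathcal C$ with
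\[ \theta(g_rw,r)=1/|w-y_r|=(1-\eps/2)\Psi(h(r)). \]
This number is at most $1/K$ and is bounded below in terms of $\psi$. The other rationals of height at least $X$ have $\theta\ge5\tau_2$, and $\theta\ge1/10$ if their height is at least $KX$. If $X'/X$ is a large enough constant depending on $\psi$ and $\eps$, then \eqref{eq:T} holds, and \eqref{eq:child} gives (a) and (b).

\smallskip\noindent\emph{Case 2: the runs of free blocks have bounded length.}
Then there is $W_0$ such that every interval $[x,W_0x]$, $x\ge1$, contains a point where $\Psi>\tau_2$. We insert a good approximation into a $\Gamma$-image of $\alpha$ and slide it upwards until it first beats $\psi$. The proof has four steps.

\smallskip\noindent\emph{Step 1: one insertion.}
The matrix
\[ E=\begin{pmatrix}2-i&2i\\-2i&2+i\end{pmatrix}\in\Gamma \]
has attracting fixed point $\alpha$ and repelling fixed point $\bar\alpha$, and $\sigma(E,\alpha)=\omega:=2+\sqrt3$. Fix an integer $a>10/\tau_2$, and put
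\[ \beta=\alpha+a,\qquad\mu=|\beta-\bar\alpha|/|\alpha-\bar\alpha|. \]
As $\mu^2=1+a^2/3$ is rational and no positive power of $\omega$ is, $\log\mu/\log\omega$ is irrational.

Let $z=\gamma\alpha$ with $|\gamma^{-1}\infty-\alpha|\ge1$, and put $H=\sigma(\gamma,\alpha)$. An \emph{insertion} replaces $z$ by $z^*=\gamma E^n\beta$, and $H$ by $H^*=\sigma(\gamma E^n,\beta)$. As $n\to\infty$, the point $y_n=E^{-n}\gamma^{-1}\infty$ tends to $\bar\alpha$, uniformly in $\gamma$. So $z^*$ is of the same form as $z$, with $\gamma$ replaced by $x\mapsto\gamma E^n(x+a)$. Since $H^*/(\omega^nH)=|\beta-y_n|/|\alpha-y_n|$, we have, using~\eqref{eq:sigma},
\begin{equation}\label{eq:ins}
H^*=(1+o(1))\mu\omega^nH,\qquad|z^*-z|\ll(H^*)^{-2}.
\end{equation}
For $u=p/q$, including $u=1/0$, the rational $s_u=\gamma E^nu$ satisfies
\[ \frac{h(s_u)}{H^*}=\frac{|p-y_nq|}{|\beta-y_n|},\qquad
\theta(z^*,s_u)=|p-\beta q|\frac{h(s_u)}{H^*}. \]
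For fixed $u$, these tend to positive limits $t_u$ and $\theta_u$, uniformly in $\gamma$. In particular $t_\infty=\theta_\infty<\tau_2/10$.

Let $Q$ be large in terms of $\eps_0$, and call $[H^*/Q,QH^*]$ the \emph{window} of the insertion. If $h(s_u)$ is in the window and $\theta(z^*,s_u)\le1$, then $|p-y_nq|$ and $|p-\beta q|$ are $O(Q)$. So $u$ belongs to a finite set $\mathcal U$ depending only on $\tau$, in which we include $\infty$. Put $b=\min_{\mathcal U}\theta_u/2<\tau_2$. Choose $L\ge\max(R,2Q)$ with $3/L<t_u<L/3$ for all $u\in\mathcal U$.

\smallskip\noindent\emph{Step 2: choice of the block.}
Call a power $Z$ of $R^2$ \emph{quiet} if $\Psi\le b$ on $[Z/L,LZ]$. Quiet powers are cut points. By~\eqref{eq:rare}, their exponents have positive upper density if $c_\tau$ is small enough.

Choose $k_0$ such that $\{k\log\mu\colon1\le k\le k_0\}$ is $\eps/10$-dense modulo $\log\omega$. Let $W$ be large in terms of $\psi$ and $\eps$; from now on $o(1)$ refers to $W\to\infty$. By positive upper density, there are arbitrarily large quiet $Z_0<\dots<Z_{k_0+1}$ with $Z_{i+1}\ge WZ_i$ and $Z_{k_0+1}/Z_0$ bounded in terms of $\psi,k_0,W$. Take $X=Z_0$ and $X'=Z_{k_0+1}$.

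Pick $Z\in[Z_{k_0},W_0Z_{k_0}]$ with $\Psi(Z)>\tau_2$. Let $T_j=e^{j\eps}Z_{k_0}$ for $0\le j\le j_0$, where $j_0$ is least with $t_\infty T_{j_0}\ge2Z/3$.

\smallskip\noindent\emph{Step 3: the candidates.}
Start from the point in~\eqref{eq:cross}, with $\eps_0$ in place of $\eps$, and write $H_0$ for its $H$. Given $j$, choose $1\le k\le k_0$ and $m\in\Z$ with $|\log(\mu^k\omega^mH_0/T_j)|\le\eps/10$. Make $k$ successive insertions, with exponents summing to $m$, such that the resulting values $H_1,\dots,H_k$ satisfy $H_i\in[Z_i/2,2Z_i]$ for $1\le i<k$. All the exponents tend to infinity with $W$. By~\eqref{eq:ins},
\begin{equation}\label{eq:target}
|\log(H_k/T_j)|\le\eps/5.
\end{equation}
Call the resulting point $z_j$. It lies in the given square when $W$ is large, after decreasing $\tau_1/\cst$ if necessary.

By~\eqref{eq:ins}, the $i$th insertion changes $\theta(\cdot,s)$ by $O((h(s)/H_i)^2)$. Combining this with \eqref{eq:tail}, \eqref{eq:cross} and Step 1, we obtain:
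\begin{itemize}
\item $\theta(z_j,s)\ge4\tau_2$ if $X\le h(s)<RX$, where $\Psi\le\tau_2$;
\item $\theta(z_j,s)\ge3b/2$ if $h(s)$ lies in a window, and $\Psi\le b$ on every window but the last;
\item $\theta(z_j,s)\ge1/\sqrt3-\eps_0$ for all other $s$ with $h(s)\ge X$.
\end{itemize}
Thus \eqref{eq:T} holds. Recall that $R\ge1/\eps_0$ and that $\Psi\le\tau_2$ on $[X'/R,X')$. By~\eqref{eq:child}, (a) holds on a child containing $z_j$, except perhaps for the rationals $s_u$, $u\in\mathcal U$, of the last insertion. Denote these by $s_{u,j}$.

\smallskip\noindent\emph{Step 4: sliding.}
Consider the condition
\[ \theta(z_j,s_{u,j})<(1-\eps)\Psi(h(s_{u,j}))\quad\text{for some }u\in\mathcal U. \]
It fails for $j=0$, because $Z_{k_0}$ is quiet. It holds for $j=j_0$ and $u=\infty$, because then $h(s_{u,j})\in[Z/2,Z]$, where $\Psi>\tau_2/4$. Take the first $j$ for which it holds. By~\eqref{eq:target} and Step 1, for every $u\in\mathcal U$,
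\[ 1\le h(s_{u,j})/h(s_{u,j-1})\le e^{2\eps},\qquad
\theta(z_j,s_{u,j})\ge(1-\eps)\theta(z_{j-1},s_{u,j-1}). \]
As $\psi$ is non-increasing, $\theta(z_j,s_{u,j})\ge(1-\eps)^2e^{-4\eps}\Psi(h(s_{u,j}))$. Since $h(s_{u,j})/X'=o(1)$, \eqref{eq:child} gives (a) and (b) on a child containing $z_j$.
\end{proof}

\subsection{Lower bound for dimensions}

\begin{proof}[Proof of Theorem~\ref{t:codim}]
Lemma~\ref{l:upper} gives the upper bounds for the dimensions. For the lower bounds we may assume that $2\tau\le\tau_2$ or $\lA\le c_\tau$, since otherwise it is enough to take $C_\tau\ge2/c_\tau$. By~\eqref{eq:rare}, after decreasing $c_\tau$, there are infinitely many cut points. They divide $[1,\infty)$ into free and crossing blocks.

If $\liminf\Psi>0$, apply Lemma~\ref{l:exact} along a sequence $\eps\to0$. Treat each resulting interval as a single \emph{exact} block, replacing the blocks inside it. Take these intervals so sparse that their total logarithmic length below $Y$ is $o(\log Y)$. If $\liminf\Psi=0$, use no exact blocks.

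Fix a large integer $N$. In each run of free blocks, merge them in groups of $N$, with at most one shorter group. Let $\ell(Y)$ be the logarithmic length of the part of $[1,Y]$ covered by crossing and exact blocks. By~\eqref{eq:rare},
\begin{equation}\label{eq:ell}
\ell(Y)\le O_\tau(J(Y))+o(\log Y),
\end{equation}
and $\ell(Y)=o(\log Y)$ if $2\tau\le\tau_2$. The number of merged free blocks below $Y$ is $O(N^{-1}\log Y+\ell(Y)+1)$.

Start with a square of height $1$ in $\dmn$. Pass through the blocks in order, choosing children by Lemmas~\ref{l:free}, \ref{l:cross} and~\ref{l:exact}. The resulting Cantor set $F$ lies in $\Av(\psi)$, and in $\xct(\psi)$ if $\liminf\Psi>0$. Divide the mass of each square equally among its chosen children. This defines a probability measure $\mathfrak m$ on $F$.

A ball of radius $Y^{-2}$ meets $O(1)$ squares of the last generation of height at most $Y$. Multiplying the numbers of children, we get
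\begin{equation}\label{eq:mass}
\log\bigl(Y^4\mathfrak m(B(z,Y^{-2}))\bigr)\le\kappa J(Y)+O_\tau\bigl(\ell(Y)+N^{-1}\log Y\bigr)+O_{\tau,N}(1),
\end{equation}
with $\kappa$ as in Lemma~\ref{l:free}. Lower bounds for the lower and upper local dimensions of $\mathfrak m$ on $F$ are lower bounds for $\hdim F$ and $\pdim F$, respectively \cite[Proposition~2.3]{Fa}. So \eqref{eq:ell} and~\eqref{eq:mass} give
\[ \hdim F\ge2-C_\tau\uA-O_\tau(1/N),\qquad\pdim F\ge2-C_\tau\lA-O_\tau(1/N). \]
For small $\tau$, use Lemma~\ref{l:free} with $t=2\tau$. Then $C_\tau$ may be replaced by $\kappa/2=3/(2G)+O(\tau^2\log(1/\tau))$.

Let $N\to\infty$. If $\liminf\Psi>0$, we are done. Otherwise we have proved the bounds for $\Av(\psi)$, and Theorem~\ref{t:min} transfers them to $\xct(\psi)$.
\end{proof}

\section{Proof of Theorem~\ref{t:iff}}

\subsection{The criterion}

If $\tau=0$, all four statements hold, by Theorem~\ref{t:HX}. If $0<\tau\le1/\sqrt3$, then $\lambda(\psi)=2$, and Lemma~\ref{l:upper} gives both implications from left to right. For $\tau<1/\sqrt3$ the converses are contained in Theorem~\ref{t:codim}.

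Let $\tau=1/\sqrt3$ and $\lA=0$. Then $\liminf\Psi=0$, so by Theorem~\ref{t:min} it suffices to consider $\Av(\psi)$. We repeat the last construction without exact blocks, letting $R$ grow slowly.

Take $\eps_i\to0$ and numbers $R_i$ suitable for $\eps_i$ in Lemma~\ref{l:cross}, each a power of the preceding one. Since $\lA=0$, \eqref{eq:rare} provides arbitrarily large cut points for $R_{i+1}$. These are also cut points for $R_i$. Choose cut points $1=Y_1<Y_2<\cdots$ for $R_1,R_2,\dots$, and use the blocks belonging to $R_i$ on $[Y_i,Y_{i+1})$. No merging is needed, as $R_i\to\infty$. For $h(s)$ in this interval, the points of the Cantor set satisfy
\[ \theta(z,s)\ge\min\{\Psi(h(s)),1/\sqrt3-\eps_i\}=(1-o(1))\Psi(h(s)). \]
So they lie in $\Av(\psi)$.

For $Y\in[Y_i,Y_{i+1})$, the estimate leading to~\eqref{eq:mass} now reads
\[ \log\bigl(Y^4\mathfrak m(B(z,Y^{-2}))\bigr)\le C_i(J(Y)+1)+o(\log Y), \]
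where $C_i$ depends only on $R_1,\dots,R_i$. If $\uA=0$, choose $Y_i$ so large that
\[ C_i(J(Y)+1)\le i^{-1}\log Y \]
for all $Y\ge Y_i$, $i\ge2$. Then the Cantor set has Hausdorff dimension $2$. If only $\lA=0$, choose $Y_{i+1}$ so large that this inequality holds for some $Y\in[Y_i,Y_{i+1})$. Then it has packing dimension $2$.

\subsection{Optimality of the constant}

Let $1/\sqrt3<\tau<\infty$ and $X_k=2^{2^k}$. Define $\Psi_0=\tau$ on the intervals $I_k=[X_k/4,k^2X_k]$, $k\ge4$. Off these intervals, put $\Psi_0=2/k$ on $(X_{k-1},X_k]$ for $k\ge4$, and $\Psi_0=1/2$ on $(0,X_3]$. The function
\[ \psi(x)=\sup_{x'\ge x}\Psi_0(x')/x'^2 \]
is non-increasing, and $\Psi_0\le\Psi\le\tau$. Between $I_{k-1}$ and $I_k$ we have $\Psi(x)\le\max\{2/k,\tau(4x/X_k)^2\}$. Hence $\limsup\Psi=\tau$ and $\uA=0$.

Choose $0<\eps<1/4$ with $c=(1+2\eps)/(\sqrt3\tau)<1$. By Ford's theorem, the open sets
\[ \{w\colon\theta(w,u)<1/\sqrt3,\ |w-u|<\eps\},\qquad u\in\Q(i), \]
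cover $\C$. By compactness of $\C/\Z[i]$, those with $h(u)\le M$ already cover it, for some $M$.

Let $z$ be irrational, and let $r$ be a Dirichlet rational of $z$ at $X_k$, with $k\ge\max(4,2M)$. If $D\ge k$, then $\theta(z,r)\le1/k\le\Psi(h(r))/2$. Otherwise $X_k/2\le H\le kX_k$. Choose $u$ as above for $w=g_r^{-1}z$, and put $s=g_ru$. Since $D\ge1/2$, \eqref{eq:chart} gives $h(s)\in I_k$ and
\[ \theta(z,s)<(1+2\eps)/\sqrt3=c\Psi(h(s)). \]
In both cases the height of the rational found tends to infinity with $k$. So $\Av(\psi)$ is empty, and therefore so is $\xct(\psi)$. \qed

\end{document}
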